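# Independence properties with detailed balance: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We call a diffeomorphism $F$ of a rectangle balanced if $F(X,Y)$ has the law of $(X,Y)$ for some independent random variables $X$ and $Y$. We determine all non-degenerate analytic maps that are balanced for a two-parameter family of laws with analytic densities. Two is the largest possible number of parameters, and no algebraic form is assumed for $F$. There are three classes, attached to the smooth quadric, the projective plane and the quadratic cone. The first contains the Yang–Baxter maps of Sasada and Uozumi. The other two give new independence properties, and the Matsumoto–Yor and Hamza–Vallois maps are degenerate members of the second. In particular, we obtain a subtraction-free birational balanced map with two parameters that is not equivalent to any quadrirational map.

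## 1. Introduction

Since the theorems of Kac, Bernstein and Lukacs, many laws have been characterized by a map $F$ that sends a pair $(X,Y)$ of independent variables to a pair $(U,V)$ of independent variables. Very few such maps are known.

**(1)** The first group of examples comes from the generalized inverse Gaussian (GIG) laws.

**(a)** Matsumoto and Yor [13] showed that
$$(x,y)\mapsto\Big(\frac1{x+y},\ \frac1x-\frac1{x+y}\Big)$$
preserves the measures $x^{-\alpha-1}e^{-\beta(x+1/x)}dx\otimes y^{\alpha-1}e^{-\beta y}dy$. Letac and Wesołowski [11] proved that this map characterizes the GIG and gamma laws.

**(b)** Koudou and Vallois [9] asked which other maps behave in this way. They studied the maps $(f(x+y),f(x)-f(x+y))$ and found four classes of functions $f$, related to GIG, Kummer and generalized beta laws. A further map for Kummer and gamma laws is due to Hamza and Vallois [7].

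**(2)** In (a), the variables $U$ and $V$ are independent and also have the laws of $X$ and $Y$. This is the *detailed balance* condition of Croydon and Sasada [3]. It describes the i.i.d. invariant measures of KdV-type lattice dynamics with local rule $F$. Its link with reversible Markov chains is studied in [16].

**(3)** Sasada and Uozumi [17] proved that the quadrirational Yang–Baxter maps $H_{I}^+$, $H_{II}^+$, $H_{III,A}$ preserve independence. They derived almost every known example from these three, and asked whether independence is tied to the Yang–Baxter equation in general. The corresponding laws were characterized in [8, 10, 12]. Gyotoku [6] then related the problem to planar webs and bounded the number of parameters by three. He also observed that, without detailed balance, two parameters still leave room for arbitrary functions.

These works either start from a given map or prescribe its shape. Here we determine all the maps $F$ such that:

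(a) $F$ is an analytic diffeomorphism of a product of two intervals;

(b) each of $U,V$ depends on both $X$ and $Y$, in the sense of Definition 2.1;

(c) detailed balance holds for a two-parameter family of laws.

No finite list can be expected with one parameter. Indeed, for essentially any pair of laws, reflecting the conditional quantile of $X$ given $X+Y$ preserves all the tilts by $e^{\beta(x+y)}$. Three parameters turn out to be impossible under detailed balance.

Theorem 2.3 says that every map satisfying (a)–(c) exchanges the two intersection points of two curves, which lie on a plane, a smooth quadric or a cone. The Yang–Baxter maps of [17] belong to the smooth quadric. To our knowledge, the general members of the other two classes are new. One of the simplest is
$$V=\frac{X}{1+XY+Y^2},\qquad U=X+Y-V. \tag{1.1}$$
It is balanced when $X$ is gamma and $Y$ has density proportional to $y^{\alpha-1}(1+y^2)^{-\alpha}e^{-\beta y}$. No change of variables makes it quadrirational.

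We do not treat maps that change the marginal laws. We also leave open whether the lattice dynamics of the new maps are integrable.

The results are stated in Section 2. Section 3 derives a functional equation and solves it. The laws are determined in Section 4. One exceptional case of the functional equation is treated in the Appendix.

## 2. Main results

Let $I,J$ be open intervals and let $F(x,y)=(u,v)$ be a real-analytic diffeomorphism of $I\times J$.

**Definition 2.1.**

(1) A pair $(\mu,\nu)$ of probability measures on $I$ and $J$, with positive analytic densities, is *balanced* if $F$ preserves $\mu\otimes\nu$.

(2) $F$ *has two parameters* if there are three balanced pairs, with product densities $\pi_0,\pi_1,\pi_2$, such that $1$, $\log(\pi_1/\pi_0)$ and $\log(\pi_2/\pi_0)$ are linearly independent.

(3) $F$ is *non-degenerate* if it has a fixed point at which none of $u_x,u_y,v_x,v_y$ vanishes.

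**Definition 2.2.** A *quadratic configuration* consists of the following objects over $\mathbb C$:

- a surface $\Sigma$, which is $\mathbb P^2$, a smooth quadric in $\mathbb P^3$ or a quadratic cone in $\mathbb P^3$;
- a connected commutative algebraic group $G$ of projective automorphisms of $\Sigma$ having an open orbit, which we identify with $G$;
- two irreducible curves $C_1,C_2$, which are a line and a conic (in either order) if $\Sigma=\mathbb P^2$, and two plane sections otherwise.

We require that $C_1\cap gC_2$ consist of two points of the open orbit for generic $g\in G$.

For generic $(x,y)\in C_1\times C_2$, define $g$ by $x=gy$. Write $C_1\cap gC_2=\{x,u\}$ and $u=gv$. This defines a birational involution $T(x,y)=(u,v)$ of $C_1\times C_2$.

**Theorem 2.3.** *Let $F$ be non-degenerate and have two parameters. Then $F$ is an involution. Moreover, there are a quadratic configuration and analytic immersions $i_1:I\to C_1\cap G$ and $i_2:J\to C_2\cap G$ such that*
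$$(i_1\times i_2)\circ F=T\circ(i_1\times i_2).$$

To describe the laws, let $f_i$ be an equation of $C_i$, of degree $d_i$, and let $\Omega$ be a $G$-invariant $2$-form. The polar divisor of $\Omega$ is cut out by a form $\delta$ of degree $d_1+d_2$. Choose a linear form $l$ that is an eigenvector of $G$, and put
$$\eta_1=\operatorname{Res}_{C_1}\frac{\delta\,\Omega}{l^{d_2}f_1},\qquad \eta_2=\operatorname{Res}_{C_2}\frac{l^{d_2}\,\Omega}{f_2}.$$
By a *character* we mean the exponential of a linear form on the Lie algebra of $G$. It may be multivalued on $G$.

**Theorem 2.4.** (1) *For every quadratic configuration and every character $\chi$, the map $T$ reverses the form $\chi\eta_1\wedge\chi^{-1}\eta_2$.*

(2) *In Theorem 2.3, every balanced pair is, up to normalization, the pull-back of a pair $(\chi\eta_1,\chi^{-1}\eta_2)$. In particular, there is no third parameter.*

**Remark 2.5.** (1) The proof shows that a map with two parameters and nowhere vanishing partial derivatives has finite order. By Brouwer's theorem it has a fixed point, so it is non-degenerate.

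(2) The map $H_I^+$ of [17] conserves $(1+\alpha x)(1+\beta y)$ and $xy/((1+x)(1+y))$. It therefore comes from two graphs of homographies in the smooth quadric $\mathbb P^1\times\mathbb P^1$, with $G=(\mathbb C^*)^2$. The maps $H_{II}^+$ and $H_{III,A}$ correspond to $G=\mathbb C\times\mathbb C^*$ and $G=\mathbb C^2$.

(3) When $G$ is a torus, the three surfaces match the three maximal pairs of lattice polygons of mixed area two found by Esterov and Gusev [4].

### 2.1. The case of the plane

Let $Q_i(y)=A_iy+B_i+C_i/y$, $i=1,2$, be non-zero functions with non-negative coefficients such that $A_1+A_2>0$ and $C_1+C_2>0$. For $w,y>0$ put
$$v(w,y)=\frac1y\,\frac{wC_1+C_2}{wA_1+A_2}.$$

**Theorem 2.6.** *Each of the following maps is an involution of $(0,\infty)^2$ and preserves the measures shown, for all $\alpha$ and $\beta$.*

(1) *The map $v=v(x/Q_1(y),y)$, $u=xQ_1(v)/Q_1(y)$ preserves*
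$$x^{\alpha-1}e^{-\beta x}dx\ \otimes\ Q_1(y)^{-\alpha}e^{-\beta Q_2(y)}\frac{dy}y .$$

(2) *With $w=xQ_2(y)/Q_1(y)$, the map $v=v(w,y)$, $u=wQ_1(v)/Q_2(v)$ preserves*
$$x^{\alpha-1}(1+x)^{-\alpha-\beta}dx\ \otimes\ Q_1(y)^{-\alpha}Q_2(y)^{-\beta}\frac{dy}y .$$

The measures are finite, for instance, when $\alpha$, $\beta$ and all the coefficients are positive. The conic is $(Q_1:Q_2:1)$. The line is $(x:-x:1)$ in (1) and $(x:1:1+x)$ in (2).

Three choices in (1) are worth noting:

- $(Q_1,Q_2)=(y,\,y+1/y)$ gives the Matsumoto–Yor map, with the variables exchanged;
- $(1+1/y,\,y)$ gives the Hamza–Vallois map;
- $(y+1/y,\,y)$ gives (1.1).

The partial derivatives of (1.1) never vanish. By Theorem 2.4, it has no balanced pairs other than those above.

**Proposition 2.7.** *No local analytic changes of the four variables separately, combined with exchanges of coordinates, turn (1.1) into a quadrirational map in the sense of [1].*

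### 2.2. The case of the cone

Let $0<p<q$ and $c>-1$. Put $A(x)=(x-p)(q-x)$ and $B(y)=y^2+2cy+1$.

**Theorem 2.8.** *The formulas*
$$u=x\,\frac{pq\,B(y)+A(x)}{x^2B(y)+y^2A(x)},\qquad v=\frac{uy}x$$
*define an involution of $(p,q)\times(0,\infty)$. It preserves*
$$x^{\alpha-1}A(x)^\beta dx\ \otimes\ y^{-\alpha}B(y)^{-\beta-1}dy,$$
*which is finite when $\beta>-1$ and $-1-2\beta<\alpha<1$.*

Here the two curves are $(1:x:x^2:A(x))$ and $(1:y:y^2:B(y))$.

## 3. The set of all balanced maps with two parameters

In this section $F$ satisfies the assumptions of Theorem 2.3. The two parameters give two conservation laws, hence two plane curves. We first show that these curves are algebraic in a suitable group. We then examine a point where they osculate, and deduce that their translates meet exactly twice.

### 3.1. A functional equation

The functions $H=\log(\pi_1/\pi_0)$ and $K=\log(\pi_2/\pi_0)$ are $F$-invariant. Write
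$$z=(H,K)=\gamma_1(x)-\gamma_2(y),\qquad\gamma_i=(H_i,K_i).$$
Neither curve $\gamma_i$ lies on a line. Otherwise some non-constant function of one variable would be invariant, which forces $u_y\equiv0$ or $v_x\equiv0$. Hence the slopes $a=dK_1/dH_1$ and $b=dK_2/dH_2$ are non-constant, and $dz$ is invertible almost everywhere.

**Lemma 3.1.** *$F$ is an involution. Through its non-degenerate fixed point passes a curve of fixed points, transversal to both axes, on which $a=b$.*

*Proof.* By Poincaré recurrence, almost every point returns to a neighbourhood on which $z$ is injective, so it is periodic. By analyticity, $F$ has finite order.

Place the fixed point at the origin and let $L=dF(0)$. Suppose that $1$ is not an eigenvalue of $L$. Then $dz(0)=0$. Since $x^2$ is not $L$-invariant, the quadratic parts of $H$ and $K$ are linearly dependent. Some combination of $H$ and $K$ therefore starts with an $L$-invariant form $c_1x^m+c_2y^m$ with $m\ge3$. This form, or its Hessian when $c_1c_2\ne0$, shows that $L$ sends an axis to an axis. That is impossible, since $L$ has no zero entry.

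So $L$ is a reflection. A map of finite order is linearizable at a fixed point, which gives $F^2=\mathrm{id}$ and the curve of fixed points. Along this curve $dz$ kills the eigenvector of eigenvalue $-1$, so $a=b$. ∎

We now work near a generic point of this curve, with coordinates $(a,b)$, and write $F(a,b)=(\bar a,\bar b)$. Any two of $a,b,\bar a,\bar b$ are local coordinates.

Let $p_i$ be the densities of a balanced pair with respect to $dH_i$. As functions of the slope $t$, put
$$\kappa_i=\frac{dt}{dH_i},\qquad \ell_i=\frac{d\log p_i}{dH_i},\qquad D_i=\kappa_i\frac d{dt}.$$

If $\kappa_1\equiv\kappa_2$, then $(H,K/H)$ are local coordinates after a translation of $z$, so $F=\mathrm{id}$. If $\kappa_1\equiv-\kappa_2$, then $z$ is symmetric and $\bar a=b$. Both are excluded, so we may assume $\kappa_1^2\ne\kappa_2^2$. Then $z$ has a fold along $a=b$, and $F$ exchanges its two sheets. Detailed balance says that
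$$\rho=\frac{p_1(a)p_2(b)}{a-b}\quad\text{is odd under the exchange of the sheets.}\tag{3.1}$$

We call a quadruple of complex germs $(\kappa_1,\kappa_2,\ell_1,\ell_2)$ satisfying (3.1) a *solution*. Solutions are preserved by linear changes of $z$. They are also preserved by the *tilts* $(\ell_1,\ell_2)\mapsto(\ell_1+f,\ell_2-f)$ with $f$ affine in $t$, which multiply $\rho$ by the exponential of a linear form in $z$.

Start from the fold point of slope $t$ and increase both $H_1$ and $H_2$ by $\xi$, so that $H$ stays fixed. Let $P=p_1p_2$. At $\xi=0$,
$$W_j:=\partial_\xi^{j+1}K=D_1^jt-D_2^jt,\qquad L_j:=\partial_\xi^j\log P=D_1^{j-1}\ell_1+D_2^{j-1}\ell_2 .$$
Condition (3.1) means that $\operatorname{Res}_{\xi=0}P\,d\xi/(K-K(0))^n=0$ for all $n\ge1$. With $j=2n-1$, this reads
$$L_j=\frac{W_{j+1}}{(j+2)W_1}+\text{a polynomial in }L_i,\ W_{i+1}/W_1\quad(i<j).\tag{$E_j$}$$
The first two equations are
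$$L_1=\frac{W_2}{3W_1},\qquad L_3-3L_1L_2=\frac{W_4}{5W_1}-2L_1\frac{W_3}{W_1}+11L_1^3.\tag{3.2}$$
Since the $(E_j)$ are differential equations, (3.1) persists under analytic continuation in $t$.

**Lemma 3.2.** *Given $\kappa_1$ and $\kappa_2$, a solution is unique up to a tilt. Every $F$-invariant function $A(x)-B(y)$ is an affine function of $z$.*

*Proof.* By $(E_1)$, two solutions differ by $(f,-f)$. This changes $L_3-3L_1L_2$ by $(\kappa_1^2-\kappa_2^2)f''$, so $f''=0$. For the second claim, apply this to $e^{A-B}\rho$. ∎

Put $\varphi=\log\rho$, regarded as a function of $z$ on one sheet. Since $\partial_K=(\kappa_1\partial_a+\kappa_2\partial_b)/(a-b)$, we have
$$\varphi_K=\frac{\ell_1(a)+\ell_2(b)}{a-b}-\frac{\kappa_1(a)-\kappa_2(b)}{(a-b)^2}.$$
Vary $K_i$ by $N_i$ and $\log p_i$ by $g_i$, at fixed $H_i$. The first variation of $\varphi$ is
$$\delta\varphi=g_1(a)+g_2(b)-\frac{\kappa_1N_1'(a)-\kappa_2N_2'(b)}{a-b}-\big(N_1(a)-N_2(b)\big)\varphi_K.\tag{3.3}$$

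### 3.2. Algebraicity

**Proposition 3.3.** *The functions $\kappa_i,\ell_i$ are algebraic in $t$, and $\bar a,\bar b$ are algebraic in $(a,b)$.*

*Proof.* For $j=1,3,5,7$, differentiate $(E_j)$ $7-j$ times. The highest derivatives enter through
$$\kappa_1^{j-1}\ell_1^{(6)}+\kappa_2^{j-1}\ell_2^{(6)}-\frac{\kappa_1^j\kappa_1^{(7)}-\kappa_2^j\kappa_2^{(7)}}{(j+2)W_1}.\tag{3.4}$$
After multiplication by $j+2$, the matrix of this system is a confluent Vandermonde matrix in $\kappa_1^2\neq\kappa_2^2$. It is invertible, so all derivatives are rational functions of finitely many of them.

Let $\mathcal K_1$ be the field generated by $a$ and the derivatives of all orders of $\kappa_1(a),\ell_1(a)$. Define $\mathcal K_2$ in the same way with $b$, and put $\mathcal K_3=F^*\mathcal K_1$, $\mathcal K_4=F^*\mathcal K_2$. Each $\mathcal K_i$ is the function field of a variety $V_i$ carrying a rational vector field, and our germ is a Zariski dense trajectory. Any two of these fields are algebraically independent, because they consist of functions of independent variables.

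The field $\mathcal F$ generated by the partial derivatives of $\varphi$ lies in both $\mathcal K_1\mathcal K_2$ and $\mathcal K_3\mathcal K_4$.

**Case 1: $\mathcal K_1\mathcal K_2$ is transcendental over $\mathcal F$.** At a generic point $(a_0,b_0)$ near the fold, some non-zero tangent vector to $V_1\times V_2$ kills $\mathcal F$. It deforms the two trajectories. Keep the values of $\gamma_i$ and $p_i$ at the base points fixed. We obtain variations $N_i,g_i$, analytic near the fold, with $\delta\varphi=0$ and $N_1(a_0)=N_2(b_0)=0$.

The double pole in (3.3) gives $N_1=N_2=:N$. If $N$ were affine, it would vanish, and so would the tangent vector. Hence $N$ is not affine. Put
$$A=(a-b)\ell_1(a)-\kappa_1(a),\qquad B=(a-b)\ell_2(b)+\kappa_2(b).$$
The equation $\delta\varphi=0$ becomes
$$\begin{aligned}&(N(a)-N(b))A+(a-b)\kappa_1N'(a)-(a-b)^2g_1(a)\\&\qquad=-(N(a)-N(b))B+(a-b)\kappa_2N'(b)+(a-b)^2g_2(b).\end{aligned}\tag{3.5}$$
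Let $\mathcal V$ be the span of $1,t,t^2,N,tN$. The left side lies in $\mathcal V$ as a function of $b$, and the right side lies in $\mathcal V$ as a function of $a$.

*Suppose that $\dim\mathcal V=5$.* Both sides then equal an element of $\mathcal V\otimes\mathcal V$, that is, a polynomial $\mathcal B(a,n;b,m)$ evaluated at $n=N(a)$, $m=N(b)$. Comparing coefficients gives $\partial_m\mathcal B=-A$ and $\partial_n\mathcal B=-B$. So $\kappa_i$ and $\ell_i$ are polynomials in $t$ and $N$.

On $a=b$ we have $\mathcal B=0$, $\partial_m\mathcal B=\kappa_1$ and $\partial_n\mathcal B=-\kappa_2$. If $N$ were transcendental, $\mathcal B(t,n;t,n)$ would vanish identically, giving $\kappa_1=\kappa_2$. Thus $N$ is algebraic, and so are $\kappa_i,\ell_i$.

*Suppose that $\dim\mathcal V<5$.* Then $N$ is a quadratic polynomial divided by an affine one. After a linear change of $z$ and a common translation of the curves, $N=t^2$. Now (3.5) says that $(a+b)(\ell_1(a)+\ell_2(b))$ is a function of $a$ plus a function of $b$. After a tilt and a dilation, we get $\ell_2=0$ and $\ell_1=c\in\{0,1\}$.

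Hence $K$ is an even function of $\xi$ if $c=0$, and of $e^\xi-1$ if $c=1$. So for odd $n$ the function $F_n=\prod_{j=1}^{n-1}(D_i-jc)\,t$ does not depend on $i$. In particular $F_3=\kappa_i\kappa_i'-3c\kappa_i+2c^2t$. Comparing the two expressions for $F_{n+2}$ gives
$$S\,F_n''=2(n-1)c\,F_n',\qquad S=\kappa_1+\kappa_2.\tag{3.6}$$
If $c=0$, then $F_3$ is affine and the $\kappa_i^2$ are polynomials.

Let $c=1$ and $E=F_3'$. If $E=0$, then $t$ and $\kappa_i$ are polynomials in $e^{H_i}$, and we are done. Otherwise put
$$\Delta=\frac{(\kappa_1-\kappa_2)^2}{S^2},\qquad Z=(F_3-2t)\Big(\frac1{\kappa_1}+\frac1{\kappa_2}\Big),\qquad\partial=S\frac d{dt}.$$
Direct differentiation gives
$$\partial\log S=6+Z,\quad\partial\log\Delta=-4(3+Z),\quad\partial\log E=4,\quad F_5'=E\big(E-2\Delta(1+2Z)\big).$$
By (3.6), $F_5'$ is a constant multiple of $E^2$. So $\Delta(1+2Z)$ is a constant multiple of $E$, whence $\partial Z=2(4+Z)(1+2Z)$.

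If $Z$ is not constant, then $E$ is proportional to $((1+2Z)/(4+Z))^{2/7}$. But differentiating $F_3-2t=ZS(1-\Delta)/4$ gives
$$E=4+6Z+\tfrac54Z^2-\Delta\big(2+3Z+\tfrac14Z^2\big),$$
which makes $E$ rational in $Z$. Therefore $Z=-4$ or $Z=-1/2$. Then $S$ is affine and $\Delta$ is a constant times a rational power of $S$, so the $\kappa_i$ are algebraic.

**Case 2: $\mathcal K_1\mathcal K_2$ is algebraic over $\mathcal F$.** The same then holds for $\mathcal K_3\mathcal K_4$. By pairwise independence, the four fields have the same transcendence degree $d$, and any two generate a field with the same algebraic closure $\mathcal L$. Suppose that $d>1$. The argument that follows is in the spirit of the group configuration theorems of model theory.

Let $\mathcal W_i$ be the $\mathcal L$-span of the $1$-forms on $V_i$ that kill its vector field. Any two of these spaces are complementary in the space of forms killing $\partial_a$ and $\partial_b$. Each is stable under the Lie derivatives along $\partial_a$ and $\partial_b$. So $\mathcal W_3$ is the graph of an isomorphism $\mathcal W_1\to\mathcal W_2$ that commutes with these derivatives.

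The space $\mathcal W_2$ has a basis invariant under $\partial_a$, hence so does $\mathcal W_1$. Freezing a generic point of $V_2$, we obtain a basis of $\mathcal W_1$ made of flow-invariant algebraic forms on $V_1$. The same holds for $V_2$ and $V_3$, and we can choose the three bases so that
$$\alpha_3^j=\alpha_1^j+\alpha_2^j .$$
By invariance, $d\alpha_i^j$ is a combination of the $\alpha_i^k\wedge\alpha_i^l$ with constant coefficients. The mixed terms in $d\alpha_3^j=d\alpha_1^j+d\alpha_2^j$ show that all these coefficients vanish.

Thus the local algebraic map $V_1\times V_2\to V_3$, written $x\circ y$, satisfies $\Pi_3(x\circ y)=\Pi_1(x)+\Pi_2(y)$, where the $\Pi_i$ are submersions whose fibres are the trajectories. Given $x_0,x_1,x_2,y_0$, define $y_1,y_2,x_3$ by
$$x_0\circ y_j=x_j\circ y_0\quad(j=1,2),\qquad x_3\circ y_1=x_1\circ y_2 .$$
Then $x_3$ lies on the trajectory of $x_2$, and it is an algebraic function of $(x_0,x_1,y_0)$. A Zariski dense trajectory contains no algebraic arc, because $d>1$. So $x_3=x_2$ when $x_2$ lies on our trajectory.

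This is Thomsen's closure condition for the planar $3$-web $(a,b,\bar a)$. That web therefore has a non-trivial abelian relation [2]. The same applies to any three of $a,b,\bar a,\bar b$. Together with $H$ and $K$, the $4$-web then has three independent abelian relations.

We use Lie's theorem [2, 15]. It says that such a web is given, on the space of lines, by the four points $P_i$ where a line meets a reduced plane quartic $Q(X,Y)=0$. Its abelian relations are $\sum\lambda(P_i)\varpi_i=0$, where $\lambda$ is affine and $\varpi=dX/Q_Y$.

The three-term relations force each of the four arcs to be a line $\lambda_i=0$. In particular the $\kappa_i$ are algebraic. On the line $Y=\alpha X+\beta$ we have $\lambda_j(P_i)=c_j(X_i-X_j)$ and
$$\varpi_i=-\frac{X_i\,d\alpha+d\beta}{c_1c_2c_3c_4\prod_{j\ne i}(X_i-X_j)}.$$
It follows that
$$\Big(\frac{\varpi_3\wedge\varpi_4}{\varpi_1\wedge\varpi_2}\Big)^2=\frac{(X_1-X_2)^2}{(X_3-X_4)^2}=\frac{(\lambda_2\lambda_4)(P_1)\,(\lambda_1\lambda_3)(P_2)}{(\lambda_2\lambda_4)(P_3)\,(\lambda_1\lambda_3)(P_4)} .$$
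So the Jacobian identity behind (3.1) has a solution made of four algebraic densities. The logarithms of our densities differ from theirs by an abelian relation, whose terms have algebraic differentials. Hence the $\ell_i$ are algebraic, which contradicts $d>1$. Thus $d=1$.

In both cases the $\kappa_i,\ell_i$ are algebraic. Finally, $1/\varphi_K$ vanishes on the fold while $\varphi_H/\varphi_K=-t$ varies along it. So $\varphi_H$ and $\varphi_K$ are algebraically independent. They are algebraic both in $(a,b)$ and in $(\bar a,\bar b)$, which proves the last claim. ∎

Put $R=\kappa_1/\kappa_2$. The case of constant $R$ is treated in the Appendix. **In the rest of this section, $R$ is not constant.**

### 3.3. The group

Let $C_i$ be the compact Riemann surface of $(t,\kappa_i,\ell_i)$. Let $\mathcal J_i$ be its generalized Jacobian [18], with modulus the polar divisor of $d\gamma_i=(1,t)\,dt/\kappa_i$.

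The points $(x-u,v-y)$ generate a connected algebraic subgroup of $\mathcal J_1\times\mathcal J_2$. Let $G$ be the quotient by this subgroup. By Lemma 3.2, the invariant forms of $G$ are spanned by $dH$ and $dK$, so $\dim G=2$.

Let $\mathcal U\subset C_1\times C_2$ be the complement of the poles of the $d\gamma_i$. Then $z$ defines a dominant morphism $\mathcal U\to G$, which is surjective on fundamental groups.

For generic $t$, the numbers $1/\kappa_1$ and $-1/\kappa_2$ are linearly independent over $\mathbb R$. Choose a generic real linear form $\Lambda$ on $\mathbb C$ that is positive on both. Among the points of slope $t$, let $x_*\in C_1$ maximize $\Lambda(1/\kappa_1)$ and let $y_*\in C_2$ maximize $\Lambda(-1/\kappa_2)$. Both maxima are positive.

As $t$ varies slightly, $(x_*,y_*)$ traces a fold of $z$. Its image $\mathcal C$ has slope $t$ and satisfies
$$dH/dt=1/\kappa_1(x_*)-1/\kappa_2(y_*).$$

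**Lemma 3.4.** (1) *No branch of $\kappa_1$ equals a branch of $-\kappa_2$.*

(2) *If $d\varphi$ is the pull-back of a rational form on $G$, then $z$ has degree two.*

*Proof.* Consider a smooth surface that is generically finite over $C_1\times C_2$, and an arc on it that maps onto $\mathcal C$ and along which $(\varphi_H,\varphi_K)$ has a pole. We claim that along this arc $a=b$, and that the germs $\kappa_1,\kappa_2$ are those at $(x_*,y_*)$.

Suppose that $x$ is constant on the arc. Take local coordinates in which $x$ depends only on the normal coordinate. Differentiating in the other coordinate shows that the image has slope $b$. So $y$ is not constant, and $dH/dt=-1/\kappa_2(y)$. This contradicts the positivity of the two maxima. In the same way, $y$ is not constant.

The pole therefore forces $a=b=t$, and then $dH/dt=1/\kappa_1(x)-1/\kappa_2(y)$. Maximality proves the claim.

(1) If two branches were equal, the two sets of branches would coincide, so $\kappa_1(x_*)=-\kappa_2(y_*)$. Continue the algebraic correspondence $F$ to $(x_*,y_*)$ and apply the claim to $(u,v)$. It gives $(\bar a,\bar b)=(a,b)$ or $(b,a)$ identically, which is false.

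(2) Every arc over $\mathcal C$ is now polar, so it has the same germs $\kappa_i$. Equality of $d\varphi$ then gives the same germs $\ell_i$. So a generic point of $\mathcal C$ has a single preimage, which is a fold point. ∎

### 3.4. A point of osculation

The algebraic function $R$ takes the value $1$ at some place. After a linear change of $z$, we have $t=0$ there. All our functions are Puiseux series in $t$. Define $s_0<s$ by
$$\kappa_1\sim\kappa_2\asymp t^s,\qquad \frac1{\kappa_2}-\frac1{\kappa_1}\asymp t^{-s_0}.$$

**Lemma 3.5.** *One of the following holds.*

(i) *$s_0=0$, $s$ is a positive integer, and the $\kappa_i,\ell_i$ are Laurent series.*

(ii) *$s_0=3/2$ and $s\ge2$.*

*Proof.* We have $W_j/W_1=O(t^{(s-1)(j-1)})$. So (3.2) gives $(\kappa_1^2-\kappa_2^2)\ell_2''=O(t^{3s-3})$. After a tilt, $\ell_i=O(t^{s_0-1})$.

Take primitives term by term and write the curves as graphs $K_i(r)$ over a common abscissa $r$. In this proof $t$ denotes the mean slope $(K_1'+K_2')/2$. As functions of $t$, put
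$$\kappa=\frac{dt}{dr},\quad D=\kappa\frac d{dt},\quad N=K_1-K_2,\quad m=\frac{p_1p_2}\kappa,\quad\psi=\frac{\ell_1-\ell_2}2 .$$
On the line $H=\zeta$, take $H_1=r+\zeta/2$ and $H_2=r-\zeta/2$. The measure on this line is $e^Mdt$, and Taylor's formula gives
$$\begin{aligned}K&=N+\zeta t+\tfrac18\zeta^2D^2N+\tfrac1{24}\zeta^3D^2t+\cdots,\\ M&=\log m+\zeta\psi+\tfrac18\zeta^2D^2\log(\kappa m)+\tfrac1{24}\zeta^3D^2\psi+\cdots.\end{aligned}\tag{3.7}$$
Here $\kappa$ enters only through $\kappa^2$. Rescale $t,\zeta,K$ by $\lambda,\lambda^{1-s_0},\lambda^{2-s_0}$. Each factor $\zeta^2D^2$ acquires a factor $\lambda^{2(s-s_0)}$.

*The limit.* Let $\lambda\to0$, translating $z$ if the primitives contain logarithms. We get
$$K=h(t)+\zeta t,\qquad M=\log m_0+\zeta\psi_0,\qquad h''\propto t^{-s_0},\quad\psi_0=c\,t^{s_0-1}.$$
The residue conditions do not depend on the parameter used along the line. So (3.2) holds with $W_j=h^{(j+1)}$ and
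$$L_2=L_1'+h''\psi_0',\qquad L_3=L_1''+h'''\psi_0'+2h''\psi_0''.$$
It reduces to
$$10\,h''\psi_0''=q'''/q,\qquad q=(h'')^{-2/3}\propto t^{2s_0/3}.\tag{3.8}$$
This excludes $s_0=1$ and $s_0=2$. So $h$ is a monomial, and by $(E_1)$ so is $m_0$.

The partner $\bar t$ of $t$ satisfies $\zeta=-(h(t)-h(\bar t))/(t-\bar t)$. By (3.1), $\exp\big(\zeta(\psi_0(t)-\psi_0(\bar t))\big)$ is a power of $\bar t/t$ times an algebraic function of $\bar t/t$. The exponent is itself algebraic in $\bar t/t$, so it is constant, and hence $c=0$. Now (3.8) gives $s_0\in\{0,3/2,3\}$, and $(E_1)$ gives $m_0\propto t^{-s_0/3}$.

*The corrections.* Call the exponent of $\lambda$ in a term of (3.7) its *order*. Suppose that $n$ is not a sum of two or more non-zero orders that occur. Then the terms $\delta K,\delta M$ of order $n$ satisfy the linearization of (3.1):
$$\delta\varphi=\delta M-\frac1{m_0}\,\partial_t\frac{m_0\,\delta K}{h'+\zeta}\quad\text{is symmetric in }(t,\bar t).\tag{3.9}$$

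*The case $s_0=0$.* Normalize $h=t^2/2$, so that $\bar t=-t-2\zeta$. The function $(t+\zeta)^2\delta\varphi$ is a polynomial of degree at most $4$ in $\zeta$, hence in $\bar t$. Being symmetric, it is a polynomial in $(t,\bar t)$. It is also homogeneous of degree $n+2$. Its coefficient of $\zeta^4$ is the part of order $n$ of
$$e=\frac{2\kappa\kappa''-\kappa'^2}{24}.$$

Suppose that some non-integer order occurs in $N$, $\log m$, $\psi$ or $\kappa^2$, and let $n$ be the smallest one. Then $\delta\varphi=0$, so $e$ has no part of order $n$.

If $n=2s$, that part is a non-zero multiple of $s(s-2)t^{2s-2}$, a contradiction. If $n>2s$, then $2s$ is an integer, and a term $t^n$ of $\kappa^2$ contributes to $e$ with the factor
$$n^2-(1+3s)n+3s^2 .$$
The discriminant is $1+6s-3s^2$. So the roots are irrational for $s=1/2$ and $3/2$, integers for $s=1$ and $2$, and non-real for larger $s$. Hence $\kappa^2$ has no term of order $n$. The double pole of $\delta\varphi$ then gives $\delta N=0$, and finally $\delta\log m=\delta\psi=0$. This contradicts the choice of $n$.

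Thus $N,m,\psi,\kappa^2$ are Laurent series. The slopes of the two curves are $t\pm\kappa N'/2$, and $dr=dt/\kappa$. If $2s$ were odd, the substitution $\sqrt t\mapsto-\sqrt t$ would turn $\kappa_1$ into $-\kappa_2$, against Lemma 3.4(1). So (i) holds.

*The case $s_0=3$.* Exchange $H$ and $K$. We return to $h=t^2/2$, but now $t\to\infty$, $\kappa\asymp t^{3-s}$, and the orders are negative. At the first order that occurs, the polynomial $(t+\zeta)^2\delta\varphi$ has degree less than $2$.

So $e$ has no part of that order. Since $(3-s)(1-s)\ne0$, the function $\kappa^2$ does not yet contribute. Restricting to $\bar t=t$ shows that $\delta N$ is affine; in particular it contains no logarithm. Our choice of primitives gives $\delta N=0$, and then $\delta\log m=\delta\psi=0$. This is a contradiction.

*The case $s_0=3/2$.* Put $t=\theta^2$ and normalize $h=-2\theta$, so that $\zeta=2/(\theta+\bar\theta)$. Now $(\theta^2-\bar\theta^2)^2\delta\varphi$ is a polynomial in $\bar\theta$, hence a symmetric polynomial in $(\theta,\bar\theta)$. Count orders in powers of $\theta$.

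Suppose that $s<2$, so that $\kappa^2$ first appears at the order $4s-6\in(0,2)$. By polynomiality, the first order that occurs is an integer and carries no logarithm. So (3.9) applies at all orders below $2$.

At the order $4s-6$, the coefficient of $\zeta^2$ in $\delta\varphi$ as $\zeta\to\infty$ is
$$\tfrac18D^2\log(\kappa/\theta)-\tfrac1{48}\partial_\theta(\kappa\kappa'/\theta)\ \propto\ (2s^2-6s+3)\,\theta^{4s-4}.$$
It is non-zero because $s$ is rational. So the symmetric polynomial restricts on $\bar\theta=-\theta$ to a non-zero multiple of $\theta^{4s-2}$. This power must be even, whereas $4<4s-2<6$. Hence $s\ge2$. ∎

### 3.5. The translates meet twice

**Proposition 3.6.** *The map $z:\mathcal U\to G$ has degree two, the curves $C_i$ are rational, and $G$ is a linear group.*

*Proof.* We first show that, for small $K_0\ne0$, a branch of $(\varphi_H,\varphi_K)$ is single-valued and meromorphic on the whole line $K=K_0$ of $\mathbb C^2$. Near the point of osculation, write
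$$z=\gamma_2(a)-\gamma_2(b)+(\gamma_1-\gamma_2)(a).$$
Solve $K=K_0$ for $a$ by the implicit function theorem. When $s\ge2$, use $a/b$ as the unknown.

*Case (i).* Put $w=H$ if $s\ge2$. If $s=1$, normalize $\kappa_i\sim t$ and put $w=e^H-1$. In both situations,
$$w=g(b,K_0)/b,$$
where $g$ is holomorphic at the origin, $g(b,0)\asymp b^2$ and $g(0,K_0)\asymp K_0$.

By Rouché's theorem there is $\varepsilon>0$ with the following properties for all small $K_0$. For $|w|<\varepsilon$, the equation $g=wb$ has exactly two roots in a fixed small disc. For $|w|>\varepsilon/2$, it has exactly one root in a smaller disc.

The two roots form a double cover of $\{|w|<\varepsilon\}$, branched at two points where $a=b$. Its deck transformation is the exchange of sheets in (3.1). So $d\varphi$ is the same at both roots. Using the single root for $|w|>\varepsilon/2$ gives the claim.

*Case (ii).* With $h=-2\sqrt t$, we have $H=(K_0/b)(1+o(1))+2b^{-1/2}(1+o(1))$. Put $\sqrt b=-K_0/(1+\omega)$. Then
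$$K_0H=\omega^2-1+o(1+|\omega|^2)\qquad(K_0\to0),$$
uniformly on the simply connected sector $|\arg(\omega+\frac12)|<3\pi/4$.

On a smaller sector, $K_0H=\tilde\omega^2+\text{const}$, where $\tilde\omega=\omega+o(1+|\omega|)$ is univalent. Its range contains the closed right half-plane. By (3.1), $(\varphi_H,\varphi_K)$ is even in $\tilde\omega$ near $0$, hence along the whole imaginary axis. The claim follows.

We now pass to $G$. Since $s\ge1$, the form $dH_1$ has a pole at our point, of higher order than $dK_1$. The last step of the local filtration of $\mathcal J_1$ at this point therefore maps onto an algebraic subgroup $G_1\cong\mathbb C$ or $\mathbb C^*$ of $G$, tangent to the $H$-axis.

Consider $K:\mathcal U\to G/G_1$. Its differential vanishes only at isolated points. The curves $C_1\times\{y\}$, with $y$ generic, show that every point of its Stein factorization lying over $G/G_1$ is attained at a point where $dK\neq0$. So this factorization is unramified. It is trivial by surjectivity on fundamental groups.

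Hence a generic fibre $\mathcal X$ is connected, and every fibre has a smooth point. Under these conditions $\pi_1(\mathcal X)\to\pi_1(\mathcal U)\to\pi_1(G/G_1)$ is exact [14, Lemma 1.5]. So the pull-back of $\mathcal X$ to the line $K=K_0$ of $\mathbb C^2$ is connected.

By the claim, $d\varphi$ is therefore constant on the fibres of $z$ over an open set. So it is a rational form on $G$, and Lemma 3.4(2) shows that $z$ has degree two.

Thus $\mathcal X$ is a double cover of a coset of $G_1$. The pieces described above lie over the whole coset, including both ends when $s=1$. They show at most two branch points, apart from $H=\infty$ when $s\geq2$. So $\mathcal X$ is rational. It dominates $C_1$ and $C_2$, which are then rational. Consequently the $\mathcal J_i$ and $G$ are linear. ∎

*Proof of Theorem 2.3.* Each $C_i$ maps birationally onto its image in $G$. Otherwise the difference map of the two images would have degree one, and it could not have a fold.

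Take a smooth rational equivariant compactification $\overline G$. Blow up $G$-fixed points until the translates of each $C_i$ have no base point. Then $C_1\cdot C_2=2$. Also $C_i^2\ge1$, because $\gamma_i$ is not a line. The Hodge index theorem gives
$$C_1^2\,C_2^2\le4 .$$

The wedge product of two invariant vector fields vanishes on an effective anticanonical divisor. This divisor bounds the poles of the independent forms $dH_i,dK_i$ on the rational curve $C_i$. So $-K_{\overline G}\cdot C_i\ge3$. By adjunction, $C_i$ is smooth whenever $C_i^2\le2$.

If some $C_i^2=1$, the system $|C_i|$ maps $\overline G$ birationally onto $\mathbb P^2$, and the two curves become a line and a conic. Otherwise $C_1^2=C_2^2=2$. Equality then holds in the Hodge inequality, so $C_1$ and $C_2$ are linearly equivalent. The system $|C_1|$ maps $\overline G$ birationally onto a quadric, and both curves become plane sections.

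These maps are equivariant, so we have a quadratic configuration. The Appendix gives the same conclusion when $R$ is constant.

Since $F$ preserves $z$ and is not the identity, it agrees with $T$ near the fold. Let $i_1,i_2$ be the maps to $G$ induced by $\gamma_1,\gamma_2$. The identity $(i_1\times i_2)\circ F=T\circ(i_1\times i_2)$ extends by analyticity. We show in Section 4 that $i_1$ and $i_2$ are immersions. ∎

## 4. Proof of Theorems 2.4, 2.6 and 2.8 and of Proposition 2.7

*Proof of Theorem 2.4.* (1) The form $\delta\Omega/(f_1\cdot f_2\circ g^{-1})$ has poles only along $C_1$ and $gC_2$. On the cone this remains true on the minimal resolution. By the global residue theorem [5], its residues at $x$ and $u$ add up to zero.

In the coordinates $(H,K)$, write $\eta_i=\operatorname{Res}(\Omega/\Phi_i)=p_i\,dH$. Then $p_i=\pm1/\partial_K\Phi_i$, and
$$d\Phi_1\wedge d\Phi_2=\partial_K\Phi_1\,\partial_K\Phi_2\,(b-a)\,\Omega .$$
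Up to a factor depending only on $g$, the residue is therefore $p_1p_2/(a-b)$. So $\rho$ is odd, which means that $T$ reverses $\eta_1\wedge\eta_2$. The factor $\chi(x)/\chi(y)=\chi(g)$ is invariant.

(2) By (1) and Lemma 3.2, a balanced pair has the stated form near the fold. By analyticity, it has this form on $I$ and $J$. The forms $\eta_i$ are regular on $C_i\cap G$ and the densities are positive, so $i_1$ and $i_2$ are immersions. ∎

*Proof of Theorem 2.6.* Use the coordinates $(w,y)$, with $w=x/Q_1(y)$ in (1). The two measures become
$$w^{\alpha-1}e^{-\beta(wQ_1+Q_2)}\,dw\,\frac{dy}y\qquad\text{and}\qquad w^{\alpha-1}(wQ_1+Q_2)^{-\alpha-\beta}\,dw\,\frac{dy}y .$$
The map fixes $w$, and the inversion $y\mapsto v(w,y)$ preserves both $wQ_1+Q_2$ and $dy/y$. ∎

*Proof of Theorem 2.8.* Put $r=y/x$ and $k=A(x)/B(y)$. Then $x$ and $u$ are the two roots of the quadratic $E(w)=A(w)-kB(rw)$. We have $u>0$ and $A(u)=kB(v)>0$, so $u\in(p,q)$. In the coordinates $(r,k)$, the measure is $r^{-\alpha}k^\beta\,dr\,dk/|E'(x)|$. Since $E'(u)=-E'(x)$, it is preserved. ∎

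*Proof of Proposition 2.7.* Otherwise, after changes of variables, $u$ would be a homographic function of one variable $w\in\{x,y\}$ for each value of the other. Writing $\mathcal S$ for the Schwarzian derivative, we would have
$$\mathcal S_wu+q_1(u)\,u_w^2=q_0(w)$$
for some analytic germs $q_0,q_1$. Differentiating in the other variable gives a first-order linear equation for $q_1$ with algebraic coefficients. So $q_1$, and then $q_0$, continue along all paths avoiding a finite set.

The Schwarzian has a pole where $u_w=0$. Hence $w$ or $u$ must be constant on every component of the critical curve along which the other variable moves.

On $u_x=0$ we have $x=(\sigma-\sigma^2)/y$ and $u=2(\sigma-1)/y$, where $\sigma^2=1+y^2$. Neither is constant.

The curve $u_y=0$ is $(1+xy+y^2)^2+x(x+2y)=0$. It contains no line $x=\text{const}$ or $y=\text{const}$. It has no component in common with $u_x=0$: such a component would lie in $(x+y)^2=-1$, where $u_x\not\equiv0$. So $u$ is not constant on any of its components. ∎

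## Appendix: homothetic curves

Suppose that $R$ is constant. It is real, and after exchanging the variables we have $0<|R|<1$. Up to translation, $\gamma_2=R\gamma_1$. We show that the curves form one of the following quadratic configurations.

- Two homothetic conics, with $G=\mathbb C^2$. Hyperbolas are plane sections of $\mathbb P^1\times\mathbb P^1$, and parabolas are plane sections of the cone $(1:H:H^2:K)$.
- $R=1/2$ and, in a generic frame, $\kappa_2$ is a cubic polynomial. Put $\mathbb A=\mathbb C[\mathsf T]/(\kappa_2)$ and let $G=\mathbb A^\times/\mathbb C^\times$ act on $\mathbb P(\mathbb A)$. In a suitable basis, $d\log(t-\mathsf T)=(1,t)\,dt/\kappa_2$. So $C_2$ is the line $\{t-\mathsf T\}$ and $C_1$ is the conic $\{(t-\mathsf T)^2\}$.

**Step 1: an equation for the affine curvature.** Put $q=\kappa_1^{2/3}$. The affine arc length and affine curvature of $\gamma_1$ are $d\sigma=dt/q$ and $k=qq''/2-q'^2/4$.

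Eliminate $\ell_1+\ell_2$ and $\ell_2''$ from $(E_5)$ by means of $(E_1)$ and $(E_3)$. By invariance under tilts, the result involves only $\kappa_1$. As in (3.4), the coefficient of $\kappa_1^{(5)}$ is a non-zero multiple of $3-4R^2+3R^4$, which is positive.

The equation is affinely invariant and has weight $5$, where $k$ has weight $2$ and $d/d\sigma$ has weight $1$. So it reads
$$k_{\sigma\sigma\sigma}+\nu\,kk_\sigma=0\tag{A.1}$$
for a constant $\nu=\nu(R)$.

If $k$ is constant, the curves are conics. Otherwise the algebraic function $k$ has a pole, say at $t=0$, where $\kappa_1\asymp t^s$. Since $k=O(t^{4s/3-2})$, we have $s<3/2$, and we may take $\sigma\to0$ there. By (A.1), $k\asymp\sigma^{-2}$, so $s\ne0$.

By (3.2), $\ell_i=O(t^{s-1})$ after a tilt. Rescaling therefore gives a solution in which $\kappa_1=t^s$ and the $\ell_i$ are multiples of $t^{s-1}$.

**Step 2: $s=1$.** Suppose that $s\neq1$. The limiting solution has $z=(x-Ry,\,x^\tau-Ry^\tau)$ and power densities, where $\tau=(2-s)/(1-s)$. Either $\tau>1$ and $\tau\ne2$, or $\tau<-1$.

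On the line $H=1$, put $r=y/x$. Then $x=1/(1-Rr)$ and
$$K=(1-Rr^\tau)(1-Rr)^{-\tau},\qquad K_r=\tau R(1-r^{\tau-1})(1-Rr)^{-\tau-1}.$$
The involution of $K$ at $r=1$ reverses a form $\omega=r^\alpha(1-Rr)^\beta dr$.

The form $\omega$ cannot be a multiple of $dx$. The involution would then be a reflection in $x$, whereas at the fold
$$K_{xxx}=\tau(\tau-1)(\tau-2)x^{\tau-3}(1-R^{-2})\ne0 .$$
We now follow the involution along the real axis.

*The case $\tau>1$.* The partner of $r=0$ is a regular point. So $\omega/dK$ is a non-vanishing analytic function of $K$ near $r=0$. This forces $\alpha=0$. It also forces $\tau\in\mathbb Z$, since otherwise the term $r^{\tau-1}$ cannot be matched.

Then $K$ is a polynomial of degree $\tau$ in $x$, with non-zero second coefficient, and $\omega\propto x^cdx$ for some $c$. At infinity the partner of $x$ is $\bar x=\epsilon x+c'+O(1/x)$, with $\epsilon^\tau=1$, $\epsilon\neq1$ and $c'\ne0$. The term in $1/x$ of the identity $(\bar x/x)^c\,d\bar x/dx=-1$ gives $c=0$, which was excluded.

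*The case $\tau=-\vartheta<-1$ and $R<0$.* The points $r=0$ and $r=\infty$ are partners. Put $w=K^{-1/\vartheta}$. Up to constant factors, $\omega$ equals
$$w^\alpha\big(1+(\alpha+\beta+2)|R|^{1+1/\vartheta}w+o(w)\big)dw\quad\text{and}\quad w^{-\alpha-\beta-2}\big(1-\alpha w+o(w)\big)dw$$
at these two points. Hence $\alpha+\beta+2=-\alpha$, and then $\alpha=0$. So $\omega\propto dx$, which was excluded.

*The case $\tau=-\vartheta<-1$ and $R>0$.* The partner of $r=1/R$ is regular, and $K\asymp(1-Rr)^\vartheta$. So $\beta=\vartheta-1$, and $\log\big(r^\alpha/(1-r^{-\vartheta-1})\big)$ is constant up to $O((1-Rr)^\vartheta)$.

The second derivative of this logarithm in $\log r$ is not zero, so $\vartheta\le2$. The vanishing of the first derivative gives
$$\alpha=\frac{(\vartheta+1)R^{\vartheta+1}}{1-R^{\vartheta+1}}\ \ge\ \frac{3R^3}{1-R^3}\ \ge\ \frac{R^3}{1-R}.$$
On the other hand, $(E_1)$ at $r=1$ gives
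$$\alpha=-\frac{\vartheta+2}3+\frac{(\vartheta-1)R}{3(1-R)}\ \le\ -1+\frac R{3(1-R)}.$$
These bounds are incompatible, because $R^3-\frac43R+1>0$ on $(0,1)$.

**Step 3: the cubic.** For $s=1$, the limit has $L_2=L_3=0$ and $W_j=(1-R^{-j})t$. Then (3.2) becomes $(1+R)(2R-1)(R-2)=0$, so $R=1/2$.

Since $k\sim-2/\sigma^2$, we get $\nu=6$ in (A.1). So $k=-2\wp(\sigma;g_2,g_3)$, and the $\kappa_i,\ell_i$ are series in $t^{1/3}$.

Normalize the limit to $z=(2\log a-\log b,\ 2a-b)$. Its involution sends $r=b/a$ to $2-r$. Suppose that a non-integer order occurs in these series, and let $n$ be the first one. Then $2n\notin\mathbb Z$.

The corresponding variation (3.3) has $N_i\propto t^{n+1}$, and the variations of $\log p_i$ are multiples of $t^n$. It must be invariant under the involution. We have
$$K^{-n}\delta\varphi=(2-r)^{-n}A(r)+r^n(2-r)^{-n}B(r),$$
where $A$ and $B$ are rational and come from the first and the second curve respectively. The two multivalued factors and their images under $r\mapsto2-r$ are linearly independent over $\mathbb C(r)$. So $A=B=0$. The double poles at $r=1$ give $N_1=N_2=0$, and then the whole variation vanishes. This contradicts the choice of $n$.

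Hence $\kappa_1$ is a power series in $t$. So $\sigma^2k$ is a series in $\sigma^3$, and $g_2=0$.

By Theorem 2.4(1), each cubic $\kappa_1=t+ct^3$ belongs to a solution with $R=1/2$. Its curvature is $k=-2\sigma^{-2}+c''c\,\sigma^4+\cdots$ with a constant $c''\neq0$. So these cubics realize every value of $g_3$. A plane curve is determined by its affine curvature up to an affine map, so we are in the second configuration. ∎
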